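# Morse index and uniqueness for the energy-supercritical Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u+|x|^2u=\omega u+u^p$ in $\mathbb R^d$ for $p$ at or above the Joseph–Lundgren exponent $p_{JL}$. Suppose also that $p\ge\min\{2,\frac{d+7}{d-7}\}$. We prove that every regular or singular radial solution is nondegenerate and has Morse index one. We also prove that the singular solution is unique and that the regular solutions form one strictly monotone branch. For the cubic equation this proves the conjecture of Pelinovsky and Sobieszek in all dimensions $d\ge13$. The condition $p\ge p_{JL}$ alone is not sufficient: at $p=p_{JL}$ the index of a singular solution is at least $c\sqrt d$.

## 1. Introduction

Let $d\ge3$ and $p>\frac{d+2}{d-2}$. Consider
$$-\Delta u+|x|^2u=\omega u+u^p,\qquad u>0,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{1}$$
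The exponent called $p$ in [PWW] is our $p+1$. Put
$$m=\frac2{p-1},\qquad a=d-2-2m>0,\qquad A=m(a+m).$$
Let $p_{JL}=1+4/(d-4-2\sqrt{d-1})$ for $d\ge11$, and $p_{JL}=\infty$ for $d\le10$. Then $p\ge p_{JL}$ if and only if $pA\le(d-2)^2/4$.

By a *solution* we mean a radial solution of (1) of one of two kinds. It is *regular* if it is $C^2$ on $\mathbb R^d$. It is *singular* if it is $C^2$ away from $0$ and $|x|^mu\to A^{1/(p-1)}$ as $x\to0$. For regular solutions radial symmetry is automatic, by moving planes [LN].

On $X=\{f\in H^1(\mathbb R^d):|x|f\in L^2\}$ define
$$Q(f)=\langle Lf,f\rangle,\qquad L=-\Delta+|x|^2-\omega-pu^{p-1}.$$
This form is continuous by Hardy's inequality. The Morse index $\mathfrak m(u)$ is the supremum of the dimensions of subspaces of radial functions on which $Q$ is negative definite. Let $\Lambda_1\le\Lambda_2$ be the first two min–max values of $Q(f)/\|f\|_2^2$ on all of $X$.

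### Previous results

Hadj Selem, Kikuchi and Wei [SKW] constructed a singular solution. For the cubic equation $p=3$, where $p\ge p_{JL}$ means $d\ge13$, the following is known.

* Bizoń, Ficek, Pelinovsky and Sobieszek [BFPS] found, for each $\beta>0$, a solution with $u(0)=\beta$ and $\omega\in(d-4,d)$. Under nondegeneracy assumptions, they showed that the branch is monotone for large $\beta$ when $d\ge13$.
* Pelinovsky and Sobieszek [PS] showed, again under nondegeneracy assumptions, that for $d\ge13$ and large $\beta$ the index equals that of the singular solution $u_\infty$. On numerical evidence they conjectured that it is one.
* Pelinovsky, Wei and Wu [PWW, Theorem 1.2] obtained the best result on the index known to me:
$$\mathfrak m(u_\infty)=\infty\ \ (5\le d\le12),\qquad \mathfrak m(u_\infty)\in\{1,2\}\ \ (13\le d\le15),\qquad \mathfrak m(u_\infty)=1\ \ (d\ge16).$$
They also obtained nondegeneracy of $u_\infty$ for $d\ge16$.

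Uniqueness of $\omega$ for given $\beta$ is stated as open in [BFPS, Remark 1.1] and in [PS]. Uniqueness of the singular solution is asserted in [SKW], but [BFPS, Remark 1.3] disputes the proof, and [PS] lists it as open. For index estimates in the analogous problem on a ball, see [GW].

### New results

For $d\ge11$ define
$$p_*(d)=\max\Big\{p_{JL},\ \min\Big\{2,\frac{d+7}{d-7}\Big\}\Big\}=\begin{cases}p_{JL},&11\le d\le15,\\ 2,&16\le d\le20,\\ \frac{d+7}{d-7},&d\ge21.\end{cases}$$

**Theorem A.** *Let $d\ge11$ and $p\ge p_*(d)$.*

1. *Every solution, regular or singular, satisfies $\Lambda_1<0<\Lambda_2$. In particular $\mathfrak m(u)=1$, and $L$ has no kernel in $X$.*
2. *There is exactly one pair $(\omega_\infty,u_\infty)$ for which $u_\infty$ is a singular solution. It satisfies $\sqrt{d^2-4(m+1)^2}\le\omega_\infty<d$.*
3. *A regular solution exists if and only if $\omega_\infty<\omega<d$, and it is then unique. Call it $u_\omega$. The map $\omega\mapsto u_\omega(0)$ is a decreasing homeomorphism of $(\omega_\infty,d)$ onto $(0,\infty)$, and $u_\omega\to u_\infty$ in $C^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ as $\omega\downarrow\omega_\infty$.*

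The theorem covers $p=3$ for every $d\ge13$. It therefore decides the three dimensions left open in [PWW], proves the conjecture of [PS], and solves both uniqueness problems for $d\ge13$. It also determines the index for every supercritical $p\ge2$.

**Corollary.** *Let $p\ge2$ and $p>\frac{d+2}{d-2}$. A singular solution has infinite index if $p<p_{JL}$, and index one if $p\ge p_{JL}$.*

The first case is the standard consequence of the sharpness of Hardy's inequality, since then $p|x|^2u^{p-1}\to pA>(d-2)^2/4$ at the origin.

One might expect index one for all $p\ge p_{JL}$. This is false.

**Theorem B.** *There is an absolute constant $c>0$ with the following property. For all $d\ge11$ and $p\ge p_{JL}$, singular solutions exist, and each of them satisfies*
$$\frac{c}{(d-2)(p-1)-4}\le\mathfrak m(u)<\infty .$$
*At $p=p_{JL}$ the lower bound is of order $\sqrt d$.*

Since $p_{JL}=1+(4+o(1))/d$, there is $\delta>0$ such that for large $d$ the index exceeds one on the nonempty range $p_{JL}\le p\le1+(4+\delta)/d$. It equals one for $p\ge1+14/(d-7)$. The exact threshold between these ranges is not determined here.

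The main idea is to study the derivative of $\phi/u$, where $L\phi=0$. After normalization, this derivative solves an equation whose potential is a Pohozaev-type function with at most one sign change. Pohozaev functions are a standard tool for uniqueness; see [SW]. The shooting scheme follows [SKW, BFPS], and the passage from index one to uniqueness follows Kwong and McLeod [K, M]. The proofs do not use the results of [SKW, BFPS, PS, PWW].

## 2. Preliminaries

From now on $p\ge p_{JL}$. Put
$$P_0=(p-1)A=2(a+m),\qquad \nu=\sqrt{\tfrac{(d-2)^2}4-pA}=\sqrt{\tfrac{a^2}4-P_0},$$
$$\lambda_\pm=\tfrac a2\pm\nu,\qquad K=2a+m+2=2d-2-3m .$$
Then $\lambda_++\lambda_-=a$ and $\lambda_+\lambda_-=P_0$. Also $a>8$, because $a^2\ge8(a+m)$.

Write $r=|x|=e^t$ and $s=r^2$. **A prime always means $d/dt$.** Other derivatives are written as subscripts. Where $u>0$, set
$$y=-\frac{u'}u,\quad z=y-m,\quad P=(p-1)su^{p-1},\quad \rho=r^{d-2}u^2,\quad F=2\omega s-4s^2 .$$
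The equation gives
$$y'=y^2-(d-2)y+\omega s-s^2+su^{p-1},\qquad P'=-(p-1)zP,\qquad \rho'=(a-2z)\rho. \tag{2}$$
Differentiating the first identity,
$$z''+(a-2z)z'+Pz=F. \tag{3}$$
Define
$$B=d-(p+1)y=a-(p+1)z,\qquad D=-B'-P=(p+1)z'-P.$$
By (2) and (3),
$$(\rho P)'=B\rho P,\qquad (\rho D)'=\rho\,\big[(p+1)F-aP\big]. \tag{4}$$

We also use the energy $E=u_r^2+(\omega-s)u^2+\frac2{p+1}|u|^{p+1}$, which satisfies
$$E_r=-\tfrac{2(d-1)}ru_r^2-2ru^2\le0 .$$
At a point where $u>0$, $u_r=0$ and $E\ge0$, the equation gives $u_{rr}<0$. Hence:

**(E)** *If $u_r<0$ for small $r$, then $u_r$ stays negative as long as $u>0$ and $E\ge0$.*

### The initial value problem

Extend the nonlinearity as $|u|^{p-1}u$. For $0<\beta<\infty$ let $u(\cdot;\omega,\beta)$ be the regular radial solution of the differential equation with $u(0)=\beta$. Solutions extend to all $r>0$ because $E$ decreases.

**Lemma 1.** *For each $\omega$ the radial differential equation has a unique solution $u(\cdot;\omega,\infty)$ with $r^mu\to w_0:=A^{1/(p-1)}$ as $r\to0$. It is $C^1$ in $\omega$, and*
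$$r^mu=w_0\Big(1-\frac{\omega s}{2K}+O(s^2)\Big).$$
*This expansion may be differentiated twice in $t$ and once in $\omega$. The map $(\omega,\beta)\mapsto u(\cdot;\omega,\beta)$ is continuous from $\mathbb R\times(0,\infty]$ to $C^1_{\rm loc}(0,\infty)$. Locally uniformly in $(\omega,\beta)$, these functions are positive on a fixed interval $(0,r_0]$.*

*Proof.* The function $w=r^mu$ solves $w''+aw'-Aw+w^p=-(\omega s-s^2)w$. Put $v=w_0-w$ and $N(v)=w^p-Aw+P_0v$. Then $N(v)=O(v^2)$, and by convexity $N(v)\ge0$ when $w\ge0$. Moreover
$$(\partial_t+\lambda_-)(\partial_t+\lambda_+)v=(\omega s-s^2)w+N(v).$$
No nonzero solution of the homogeneous equation is bounded at $-\infty$. So if $v$ is bounded at $-\infty$, then
$$v=\Gamma*\big[(\omega s-s^2)w+N(v)\big], \tag{5}$$
where $\Gamma\ge0$ is the convolution of the two functions $e^{-\lambda_\pm t}\mathbf 1_{t>0}$.

For $t_0\ll0$, the right side of (5) is a contraction on a small ball of $C_b(-\infty,t_0]$, smooth in $\omega$. This gives existence, uniqueness, $C^1$ dependence and $v=O(s)$. Since $\Gamma*s=s/(2K)$, substitution into (5) and its derivatives gives the expansions.

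It remains to treat $\omega_j\to\omega$ with finite $\beta_j\to\infty$; compare [MP]. By scaling, $w_j(t-m^{-1}\log\beta_j)$ converges to the solution $\bar w\sim e^{mt}$ of the autonomous equation. Its energy $\frac12\bar w'^2-\frac A2\bar w^2+\frac1{p+1}|\bar w|^{p+1}$ decreases from $0$. Hence $\bar w>0$ and $(\bar w,\bar w')\to(w_0,0)$ as $t\to\infty$.

This equilibrium is exponentially stable, and so it is stable under small persistent perturbations. Thus for each small $\varepsilon>0$ there are $T$ and $t_\varepsilon$ such that, for large $j$, we have $w_j>0$ on $(-\infty,t_\varepsilon]$ and
$$|w_j-w_0|+|w_j'|\le\varepsilon\quad\text{on }[T-m^{-1}\log\beta_j,\ t_\varepsilon].$$
Every subsequential limit of $w_j$ therefore tends to $w_0$ at $-\infty$. By uniqueness it equals $r^mu(\cdot;\omega,\infty)$. ∎

### Properties of solutions

**Lemma 2.** *Let $u$ be a regular or singular solution.*

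* (a) *$y/s\to1$ as $s\to\infty$. In particular $u=e^{-(1/2+o(1))s}$ and $u\in X$.*
* (b) *$d>\omega\ge\sqrt{d^2-4(m+1)^2}=\sqrt{a(a+4m+4)}$.*
* (c) *$u_r<0$, the function $y/s$ is nonincreasing, and $y\ge s$.*
* (d) *$P\le P_0$ for $s\le\omega$. If $a\ge m$, then $P\le P_0$ everywhere.*

*Proof.* (a) For large $r$ the function $r^{d-1}u_r$ increases. Since $u\to0$, it is negative there. So $q=y/s$ is eventually positive, and by (2),
$$2sq_s=s(q^2-1)-dq+\omega+u^{p-1}. \tag{6}$$
If $q\ge1+\varepsilon$ at a sufficiently large $s$, then $q$ blows up at a finite $s$. If $q\le1-\varepsilon$ there, then $q$ becomes negative. Both are impossible, so $q\to1$. Near the origin $|\nabla u|^2$ is integrable because $a>0$.

(b) Since $u>0$, for $f\in C_c^\infty(\mathbb R^d\setminus\{0\})$ we have
$$\int|\nabla f|^2+(s-\omega-u^{p-1})f^2=\int u^2|\nabla(f/u)|^2\ge0 .$$
Let $f\to e^{-s/2}$ in $X$. Fatou's lemma gives $\omega<d$. This step uses only the equation and the positivity of $u$.

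Testing the equation with $u$ and with $x\cdot\nabla u+\frac d2u$ gives
$$\|\nabla u\|_2^2+\|xu\|_2^2=\omega\|u\|_2^2+\int u^{p+1},\qquad \int u^{p+1}=\theta\big(\|\nabla u\|_2^2-\|xu\|_2^2\big),$$
where $\theta=2(m+1)/d<1$. The boundary terms at the origin are $O(r^a)$ and vanish. By Heisenberg's inequality $2\|\nabla u\|_2\|xu\|_2\ge d\|u\|_2^2$,
$$\omega\|u\|_2^2=(1-\theta)\|\nabla u\|_2^2+(1+\theta)\|xu\|_2^2\ge d\sqrt{1-\theta^2}\,\|u\|_2^2 .$$

(c) By (a), $E\to0$ at infinity, so $E\ge0$. Since $\omega>0$, we have $u_r<0$ for small $r$, and (E) gives $u_r<0$ everywhere. Differentiating (6),
$$\big(s^{d/2+1}u^2q_s\big)_s=\tfrac12s^{d/2}u^2q\,\Big(q-\frac1q-\frac{u^{p-1}}m\Big).$$
The function $\Xi=s^{d/2+1}u^2q_s$ tends to zero at $s=0$ and at $s=\infty$. On a component of $\{q_s>0\}$ it is positive and vanishes at both ends. So $\Xi_s$ is positive at some point of the component and negative at a later one. But the last bracket is increasing on the component, a contradiction. Hence $q_s\le0$, and $q\ge1$ by (a).

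(d) Formula (5) applies to both kinds of solution and gives $w\le w_0$ for $s\le\omega$. This is the first claim. If $a\ge m$, then $\omega>a\ge m$. Since $z\ge s-m$, the function $P$ decreases for $s\ge\omega$. ∎

**Lemma 3.** *For every solution there is $t_D\in[-\infty,\infty)$ such that $D<0$ for $t<t_D$ and $D>0$ for $t>t_D$.*

*Proof.* By (4), $(\rho D)'$ has the sign of $G-\frac{(p-1)a}{2(p+1)}$, where $G=(\omega-2s)u^{1-p}$. For $s\ge\omega/2$ we have $G\le0$. For $s<\omega/2$,
$$(\log G)_s=\frac{p-1}2\,\frac ys-\frac2{\omega-2s}$$
is strictly decreasing by Lemma 2(c). Also $\rho D\to0$ as $t\to\pm\infty$.

Consequently $(\rho D)'$ is positive on a nonempty interval $(t_1,t_2)$, with $-\infty\le t_1<t_2<\infty$, and negative outside its closure. So $\rho D$ first decreases from $0$ (this stage may be absent), then increases, and then decreases to $0$. ∎

### Principal solutions

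For a radial function $f=r^{-(d-2)/2}g(t)$,
$$r^{(d+2)/2}Lf=-g''+Vg,\qquad Q(f)=|\mathbb S^{d-1}|\int(g'^2+Vg^2)\,dt,$$
where, by (2),
$$V=\frac{(d-2)^2}4-\omega s+s^2-psu^{p-1}=\Big(z-\frac a2\Big)^2-z'-P. \tag{7}$$

Suppose a potential $V$ equals $\gamma^2+O(s)$ as $t\to-\infty$, with $\gamma\ge0$. Volterra iteration gives a unique solution of $g''=Vg$ with $g=e^{\gamma t}(1+O(s))$ and $g'=e^{\gamma t}(\gamma+O(s))$. We call it the *principal solution*. We use Sturm's comparison in the following form.

**(S)** *Let $V_1\ge V_2$ on $(-\infty,t_1]$ be two such potentials, with principal solutions $g_1,g_2$. If $g_2>0$ on this interval, then so is $g_1$.*

Indeed, $g_1'g_2-g_1g_2'$ vanishes at $-\infty$ and is nondecreasing while $g_1>0$. So $g_1/g_2$ is nondecreasing.

## 3. The key proposition

Fix a solution $u$. Let $\phi=u\chi$ be the solution of $L\phi=0$ that corresponds to the principal solution for (7). As $t\to-\infty$, $\chi$ tends to a positive constant if $u$ is regular, and $\chi\sim Ce^{-\lambda_-t}$ with $C>0$ if $u$ is singular. The equation $L\phi=0$ reads $(\rho\chi')'=-\rho P\chi$. Put
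$$\vartheta=-\chi'/P .$$
Integrating the equation for $\chi$, and then differentiating twice with the help of (4), we get
$$\rho P\vartheta=\int_{-\infty}^t\rho P\chi,\qquad \chi=\vartheta'+B\vartheta,\qquad(\rho P\vartheta')'=\rho PD\vartheta . \tag{8}$$
Both $\rho P\vartheta$ and $\rho P\vartheta'$ vanish at $-\infty$.

**Proposition 4.** *If $p\ge p_*(d)$, then $\vartheta>0$ on $\mathbb R$, and $\rho P\vartheta'$ is bounded below by a positive constant for large $t$.*

### 3.1. Reduction

Let $(-\infty,t_0)$ be the maximal initial interval on which $\chi>0$. By (8), $\vartheta>0$ there, and also at $t_0$ if $t_0$ is finite.

Suppose that $\vartheta'(t_1)>0$ for some $t_1<t_0$. Then $\int_{-\infty}^{t_1}\rho PD\vartheta>0$, so $t_1>t_D$ by Lemma 3. After $t_1$, the quantity $\rho P\vartheta'$ increases as long as $\vartheta>0$. Hence $\vartheta$ increases forever, and the proposition holds.

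Otherwise $\vartheta'\le0$ on $(-\infty,t_0)$. Then $B\vartheta\ge\chi>0$, so $s\le y<d/(p+1)$ on this interval. It therefore suffices to exclude the following situation:
$$\chi>0\ \text{ and }\ \vartheta'\le0\ \text{ on }(-\infty,t_0),\qquad \chi(t_0)=0,\qquad s(t_0)\le S:=\frac d{p+1}. \tag{9}$$

### 3.2. Dimensions $d\ge21$

Put $\bar m=d/7-1\ge2$. The hypothesis says that $m\le\bar m$, so $a\ge5(\bar m+1)$. Therefore
$$\frac{\lambda_+\lambda_-}{(\lambda_++\lambda_-)^2}=\frac2a+\frac{2m}{a^2}\le\frac{2(6\bar m+5)}{25(\bar m+1)^2}<\frac{2\bar m}{(2\bar m+1)^2}.$$
The last inequality is equivalent to $\bar m^3+6\bar m^2-\bar m-5>0$. It follows that
$$\lambda_+/\lambda_->2\bar m\ge\max\{1,2m\}. \tag{10}$$

Assume (9). On $(-\infty,t_0]$ set $\kappa=\chi/\vartheta\ge0$ and $\mu=-\vartheta'/\vartheta\ge0$. Then $B=\kappa+\mu$, and
$$\kappa'=\kappa\mu-P,\qquad (m+1)P'=(\kappa+\mu-a)P .$$
So the function $I=2(m+1)P+(a-\kappa)^2$ satisfies
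$$I'=2\mu\,\big[P-\kappa(a-\kappa)\big]. \tag{11}$$
Define
$$I_0=2(m+1)P_0+\lambda_-^2,\qquad I_1=\min\{a^2,\ 2(m+1)P_0+\lambda_+^2\}.$$
Since $a^2-I_0=\lambda_+(\lambda_+-2m\lambda_-)$, inequality (10) gives $I_0<I_1$.

We claim that $I'\le0$ whenever $0\le\kappa\le\lambda_+$ and $I\le I_1$. If $\lambda_-\le\kappa\le\lambda_+$, then $P\le P_0\le\kappa(a-\kappa)$ by Lemma 2(d). For $0\le\kappa\le\lambda_-$, consider the concave function
$$h(\kappa)=2(m+1)\kappa(a-\kappa)+(a-\kappa)^2 .$$
It satisfies $h(\kappa)\ge\min\{h(0),h(\lambda_-)\}=I_1\ge I$, so again $P\le\kappa(a-\kappa)$. The claim follows from (11).

By the first formula in (8), the limit of $\kappa$ at $-\infty$ is $d>\lambda_+$ for regular $u$, and $\lambda_+$ for singular $u$. Also $\kappa(t_0)=0$. Let $(t_1,t_0]$, with $t_1\ge-\infty$, be the maximal interval ending at $t_0$ on which $\kappa<\lambda_+$. As $t\downarrow t_1$ we have $\kappa\to\lambda_+$, so $\limsup I\le I_0<I_1$. By the claim, $I<I_1\le a^2$ on $(t_1,t_0]$. But $I(t_0)=2(m+1)P(t_0)+a^2>a^2$. This excludes (9).

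### 3.3. Dimensions $11\le d\le20$

Here $m\le\bar m$, where $\bar m\le2$ is listed in the table below. For $d\le15$ this follows from $m\le\frac{d-4}2-\sqrt{d-1}$. In every case $k:=(d-2)/m\ge7$, that is, $a\ge5m$. Put
$$\ell=\frac\omega K\in(0,1),\qquad U=w_0r^{-m}e^{-\ell s/2},\qquad V_U=\frac{(d-2)^2}4-\omega s+s^2-pAe^{-\ell s/m}.$$
We show that, for $s\le S$, the principal solution $g_U$ for $V_U$ is positive and $u\le U$. Then $V\ge V_U$ there, so (S) gives $\chi>0$ for $s\le S$. This excludes (9).

We use the inequalities
$$\frac{\tau^2}{2+\tau}\le e^{-\tau}-1+\tau\le\frac{3\tau^2}{6+2\tau}\qquad(\tau\ge0). \tag{12}$$
The first says that $(2+\tau)e^{-\tau}-2+\tau\ge0$. This function and its derivative vanish at $0$, and its second derivative is $\tau e^{-\tau}$. Integrating it from $0$ gives the second inequality.

**Step 1: $g_U>0$ for $s\le S$.** By (12), $e^{-\tau}\le1-\alpha_1\tau+\alpha_2\tau^2$ for each of the pairs
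$$(\alpha_1,\alpha_2)=(0.95,\ 0.335),\qquad(\alpha_1,\alpha_2)=(5/6,\ 2/9).$$
The two cases reduce to $0.3-0.89\tau+0.67\tau^2\ge0$ and $(1-2\tau/3)^2\ge0$. We use the first pair for $d\le16$ and the second for $d\ge17$.

Let $\sigma=\omega s/(dS)$. Since $\omega<d$, we have $s\ge S\sigma$, and $\sigma<1$ for $s\le S$. Thus
$$V_U\ge\frac{(d-2)^2}4-dS\sigma+S^2\sigma^2-Te^{-Y\sigma},$$
where
$$S=\frac{dm}{2(m+1)},\qquad T=pA=(m+2)(d-2-m),\qquad Y=\frac{d^2}{2(m+1)(2d-2-3m)}.$$
For $0\le\sigma\le1$ this lower bound is decreasing in $S\in(0,d/2)$ and in $T$, and increasing in $Y$. On $0<m\le2$, the quantities $S$ and $T$ increase with $m$, and $Y$ decreases.

Let $\bar S,\bar Y$ be the values at $m=\bar m$. Let $\bar T=(d-2)^2/4$ for $d\le15$ and $\bar T=4(d-4)$ for $d\ge16$, so that $T\le\bar T$. Then $V_U\ge c_0+c_1\sigma-c_2\sigma^2$, with
$$c_0=\frac{(d-2)^2}4-\bar T,\qquad c_1=\alpha_1\bar T\bar Y-d\bar S,\qquad c_2=\alpha_2\bar T\bar Y^2-\bar S^2 .$$
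These rational numbers satisfy the following bounds.

| $d$ | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\bar m$ | 0.5 | 0.7 | 1.04 | 1.4 | 1.76 | 2 | 2 | 2 | 2 | 2 |
| $c_0=$ | 0 | 0 | 0 | 0 | 0 | 1 | 4.25 | 8 | 12.25 | 17 |
| $c_1\ge$ | 21 | 20 | 13 | 6 | 0.2 | −4.3 | −17 | −18 | −21 | −23 |
| $c_2\le$ | 29 | 32 | 29 | 26 | 22.7 | 22.4 | 8 | 11 | 14 | 18 |

For $d\le15$ we have $c_1\ge\max\{0,c_2-23\}$, so $V_U\ge-23\sigma^2$ for $\sigma\le1$. For $d\ge16$ the listed bounds satisfy $c_1^2<4(c_0-\frac14)(30-c_2)$, so $V_U\ge\frac14-30\sigma^2$.

Up to positive factors, the principal solutions for these two potentials are the Bessel functions $J_0(\sqrt{23}\,\sigma/2)$ and $J_{1/4}(\sqrt{30}\,\sigma/2)$. The first positive zeros of $J_0$ and $J_{1/4}$ are $2.404\ldots>\sqrt{23}/2$ and $2.780\ldots>\sqrt{30}/2$. So both functions are positive for $0<\sigma\le1$, and (S) finishes Step 1.

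**Step 2: $U$ is a subsolution for $s\le m/(1-\ell)$.** With $\tau=\ell s/m$, direct computation gives
$$\frac sU\big[\Delta U+(\omega-s)U+U^p\big]=A(e^{-\tau}-1+\tau)-m^2(\ell^{-2}-1)\tau^2. \tag{13}$$
The function $j\mapsto(2a+m+j)^2/(a+4m+2j)$ decreases on $[m,2]$, because $3m+j\le8<a$. Hence, by Lemma 2(b),
$$\ell^{-2}\le\frac{(2a+m+2)^2}{a(a+4m+4)}\le\frac{4(a+m)^2}{a(a+6m)}=k\cdot\frac{(k-1)^2}{k(k-2)}\cdot\frac4{k+4}\le k\cdot\frac{36}{35}\cdot\frac4{11}<\frac{3k}8 .$$
For $s\le m/(1-\ell)$ we have $\tau\le\ell/(1-\ell)$, and so
$$(\ell^{-2}-1)(2+\tau)\le2\ell^{-2}+\ell^{-1}-1\le\frac{3k}4+\sqrt{\frac{3k}8}-1\le k-1=\frac A{m^2}.$$
By (12), the right side of (13) is nonnegative.

**Step 3: $u\le U$ for $s\le S$.** Let $h=r^{(d-2)/2}(U-u)$. By Step 2 and the inequality $U^p-u^p\le pU^{p-1}(U-u)$,
$$h''\ge V_Uh\qquad\text{for }s\le\min\{S,\ m/(1-\ell)\}.$$
As $t\to-\infty$ we have $h,h'=O(e^{at/2})$, while $g_U\sim e^{\nu t}$ with $\nu<a/2$. So $h'g_U-hg_U'$ is nondecreasing from $0$, and therefore $h/g_U$ is nondecreasing from $0$. Thus $u\le U$ on this range.

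For $s\ge m/(1-\ell)$, Lemma 2(c) gives $(\log(u/U))'=m+\ell s-y\le0$. So the inequality persists up to $s=S$. This proves Proposition 4. ∎

### 3.4. Growth of the variations

**Lemma 5.** *Let $p\ge p_*(d)$ and let $u=u(\cdot;\omega,\beta)$ be a solution, with $0<\beta\le\infty$. Then $\phi$ has exactly one zero. Both $\phi$ and $\partial_\omega u(\cdot;\omega,\beta)$ tend to $-\infty$ as $r\to\infty$.*

*Proof.* By Proposition 4, $\chi'=-P\vartheta<0$. By Lemma 2(a), $\rho P=e^{-((p+1)/2+o(1))s}$. Proposition 4 then gives, in turn,
$$\vartheta\ge e^{((p+1)/2+o(1))s},\qquad -\chi'\ge e^{(1+o(1))s},\qquad -\phi\ge e^{(1/2+o(1))s}.$$
This proves the statements about $\phi$.

Write $\partial_\omega u=u\psi$ and $\eta=-\psi'/P$. From $L\,\partial_\omega u=u$ we obtain, as in (8),
$$\eta'+B\eta=\psi+s/P,\qquad(\rho P\eta')'=\rho P\big[D\eta+(s/P)'\big].$$
Since $s/P=u^{1-p}/(p-1)$ is increasing,
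$$\big[\rho P(\eta'\vartheta-\eta\vartheta')\big]'=\rho P\vartheta\,(s/P)'>0 .$$
Near $t=-\infty$ we have $\psi=O(s)$. Moreover $\psi'=-s/d+O(s^2)$ in the regular case, and $\psi'=-s/K+O(s^2)$ in the singular case. So $\eta>0$ there, and $\eta,\eta'$ are bounded there. The Wronskian above therefore vanishes at $-\infty$.

Hence $\eta/\vartheta$ is positive and increasing on $\mathbb R$. The growth estimates for $\vartheta$ now apply to $\eta$, and give $u\psi\to-\infty$. ∎

## 4. Proof of Theorem A

### 4.1. The spectrum

We have $Q(u)=-(p-1)\int u^{p+1}<0$, so $\Lambda_1<0$. The form splits over radial functions and functions with zero spherical means.

*Radial functions.* By Lemma 5, choose $R$ such that $\phi(R)<0$, $\phi_r(R)<0$, and $s-\omega-pu^{p-1}>1$ for $r\ge R$. Let $\phi_\varepsilon$ be the principal solution of $L\phi_\varepsilon=\varepsilon\phi_\varepsilon$. It depends continuously on $\varepsilon$, and is positive near $r=0$ uniformly for $|\varepsilon|\le1$.

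For small $\varepsilon\in(0,1)$ it therefore has exactly one zero $r_\varepsilon$ in $(0,R]$, and it is negative and decreasing at $R$. By the equation it has no zero beyond $R$. For radial test functions supported away from $r=0$ and $r=r_\varepsilon$,
$$Q(f)-\varepsilon\|f\|_2^2=\int\phi_\varepsilon^2\,|\nabla(f/\phi_\varepsilon)|^2\ge0 .$$
By density, $Q(f)\ge\varepsilon\|f\|_2^2$ for all radial $f\in X$ with $f(r_\varepsilon)=0$.

*Functions with zero spherical means.* Their angular energy is at least $(d-1)\int f^2/s$. The positive function $-u_r$ satisfies $(L+(d-1)/s)(-u_r)=2ru$. The same substitution, with $-u_r$ in place of $\phi_\varepsilon$, gives
$$Q(f)\ge\int\frac{2s}y\,f^2 .$$
Since $a\ge5m$, Lemma 2(d) and Hardy's inequality in the radial variable also give
$$Q(f)\ge\int\Big(\frac{d-1}s-\omega\Big)f^2 .$$
The function $s/y$ is positive and nondecreasing. Adding a small multiple of the second inequality to the first yields $Q(f)\ge\varepsilon'\|f\|_2^2$ with $\varepsilon'>0$.

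Thus $Q(f)\ge\min\{\varepsilon,\varepsilon'\}\|f\|_2^2$ on a subspace of $X$ of codimension one. So $\Lambda_2>0$, which proves part 1.

### 4.2. Existence

This subsection needs only $p\ge p_{JL}$. Divide the parameters $(\omega,\beta)\in[0,d]\times(0,\infty]$ into three sets:

* $\mathcal N$: the function $u(\cdot;\omega,\beta)$ has a zero.
* $\mathcal P$: for some $r_1$, it is positive on $(0,r_1]$ and $E(r_1)<0$.
* $\mathcal G$: all remaining parameters.

The sets $\mathcal N$ and $\mathcal P$ are relatively open by Lemma 1. They are disjoint, because $E$ decreases and $E>0$ at a zero of $u$. Outside $\mathcal P$, (E) shows that $u$ decreases as long as it is positive.

On $\mathcal G$ the function $u$ is therefore positive and decreasing. Its limit is zero, since otherwise $\Delta u\to+\infty$. Conversely, every solution has $0<\omega<d$ and $E\ge0$. So $\mathcal G$ is exactly the set of solutions.

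We have $(d,\beta)\in\mathcal N$ by the first step in the proof of Lemma 2(b). If $\omega=0$, then (4) gives $\rho D<0$ as long as $u>0$. At a first zero $r_1$ of $u$ we would have $\rho D\to(p+1)r_1^du_r(r_1)^2>0$. So $(0,\beta)\notin\mathcal N$, and Lemma 2(b) gives $(0,\beta)\in\mathcal P$.

By connectedness, for each $\beta\in(0,\infty]$ there is $\omega$ with $(\omega,\beta)\in\mathcal G$.

### 4.3. Uniqueness and monotonicity

**Claim.** *Let $p\ge p_*(d)$ and $(\omega,\beta)\in\mathcal G$. A small increase of $\omega$ leads into $\mathcal N$, and a small decrease leads into $\mathcal P$. If $\beta<\infty$, the same holds for changes of $\beta$.*

Let $\dot u$ be the derivative of $u$ with respect to the parameter being varied. The function $\partial_\beta u$ is a positive multiple of $\phi$, so Lemma 5 gives $\dot u\to-\infty$ in both cases. Choose $R$ with
$$R^2>d+p,\qquad u(R)<1,\qquad\dot u(R)<0,\qquad\dot u_r(R)<0 .$$
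Label $u$ and its perturbation as $u_1,u_2$, where $u_1$ has the smaller parameter. For a small perturbation, both are positive on $(0,R]$ and less than $1$ at $R$. Also $h=u_1-u_2$ satisfies $h(R)>0$ and $h_r(R)>0$. We have
$$\Delta h=\Big(s-\omega_1-\frac{u_1^p-u_2^p}{u_1-u_2}\Big)h+(\omega_2-\omega_1)u_2 .$$
So $h$ increases for $r\ge R$ as long as $u_2>0$ and $u_1\le1$.

Suppose that $u_1\notin\mathcal P$ and $u_2\notin\mathcal N$. Then $u_2$ stays positive, and $u_1$ decreases while it is positive. Hence $u_1\ge h\ge h(R)>0$ for all $r\ge R$. So $u_1\in\mathcal G$, yet $u_1$ does not tend to zero, a contradiction. Thus $u_1\in\mathcal P$ or $u_2\in\mathcal N$. One of the two functions is $u\in\mathcal G$, and the claim follows.

Fix $\beta\in(0,\infty]$. By the claim, the compact set $\{\omega:(\omega,\beta)\in\mathcal G\}$ is discrete, hence finite. The open interval between two consecutive points would lie in $\mathcal N\cup\mathcal P$ and meet both sets, which is impossible. So the set is a single point $\Omega(\beta)$, and
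$$\mathcal N=\{\omega>\Omega(\beta)\},\qquad\mathcal P=\{\omega<\Omega(\beta)\}.$$

Both sets are open, so $\Omega$ is continuous on $(0,\infty]$. The claim for $\beta$ shows that $\Omega$ is strictly decreasing. Testing (1) with $e^{-s/2}$ gives $0<d-\Omega(\beta)\le\beta^{p-1}$, so $\Omega(0+)=d$.

Set $\omega_\infty=\Omega(\infty)$. Parts 2 and 3 now follow, using Lemma 2(b) for the bounds and Lemma 1 for the convergence. ∎

## 5. Proof of Theorem B

Existence was proved in §4.2. Let $u$ be any singular solution. By Lemma 2(d), $V\ge s^2-Cs$ for a constant $C$ depending on $u$. Up to a constant factor, $\int(g'^2+(s^2-Cs)g^2)\,dt$ is the radial form of $-\Delta+|x|^2-C$ in $\mathbb R^2$, which has finite index. So $\mathfrak m(u)<\infty$.

Put
$$\varepsilon=\frac am=\frac{(d-2)(p-1)-4}2 .$$
We must prove $\mathfrak m(u)\ge c/\varepsilon$. Since $Q(u)<0$, we may assume that $\varepsilon$ is smaller than an absolute constant. All $O$-constants below are absolute. Note that $1/m<\varepsilon$ and $P_0=2m(1+\varepsilon)$.

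We have $z\to0$ as $t\to-\infty$ and $z\to\infty$ as $t\to\infty$. Let $t_*$ be the first time at which $z=a/2$. We show that $z$ moves slowly up to this time, so that $V$ has a wide negative well.

**Step 1: $s(t_*)<\omega$.** Integrating (4) over $\mathbb R$ gives
$$\int_0^\infty\rho\,(\omega-2s)\,ds=\int_{\mathbb R}\rho F\,dt=\frac a{p+1}\int_{\mathbb R}\rho P\,dt>0 .$$
If $s(t_*)\ge\omega$, then $\rho$ increases on $0<s<\omega$ by (2). The part of the first integral over $(0,\omega)$ is then nonpositive, and the rest is negative. This is a contradiction.

**Step 2: $|z'|\le240a$ on $(-\infty,t_*]$.** Put $\xi=\omega s/m$ and $Z=z'$. Let $t_1$ be the smaller of $t_*$ and the time at which $\xi=8a$. For $t\le t_1$ we have $\xi\le8\varepsilon m$ and $a-2z\ge0$. By Step 1,
$$|F'|\le12m\xi,\qquad|F''|\le56m\xi .$$
By Lemma 1, $Z/\xi\to2m/K<2$ as $t\to-\infty$.

Suppose that $|Z|\le30\xi$ on an interval $(-\infty,t_2]$ with $t_2\le t_1$. On this interval $|z|\le15\xi$, and integrating (2) gives $P=2m(1+O(\varepsilon))$. Differentiating (3),
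$$Z''+(a-2z)Z'+PZ-2Z^2=H,\qquad H:=F'+\frac2mPz^2 .$$
The bounds above imply
$$|H|\le(12+O(\varepsilon))m\xi,\qquad|H'|\le(56+O(\varepsilon))m\xi,\qquad P'Z^2=O(\varepsilon m\xi^2).$$

Consider
$$\mathcal E=\tfrac12Z'^2+\tfrac12PZ^2-\tfrac23Z^3-HZ .$$
It vanishes at $-\infty$ by Lemma 1 and (3). Moreover
$$\mathcal E'=-(a-2z)Z'^2+\tfrac12P'Z^2-H'Z\le(1680+O(\varepsilon))m\xi^2 .$$
Since $\int_{-\infty}^t\xi^2=\xi^2/4$, we obtain, for small $\varepsilon$,
$$\tfrac12Z'^2+mZ^2\le(420+360+O(\varepsilon))m\xi^2\le800\,m\xi^2 .$$
As $800<30^2$, this strictly improves the assumed bound. By continuity, $|Z|\le30\xi$ and $|Z'|\le40\sqrt m\,\xi$ on all of $(-\infty,t_1]$. Equation (3) now gives
$$z=\frac{F-Z'-(a-2z)Z}P=\xi\Big(1-\frac{2s}\omega+O(\sqrt\varepsilon)\Big)\qquad(t\le t_1).$$

If $t_1<t_*$, consider the time at which $\xi=a$. There $s=s(t_1)/8<\omega/8$, so $z\ge(\frac34-O(\sqrt\varepsilon))a>a/2$. This contradicts the definition of $t_*$. Hence $t_1=t_*$, and $|z'|\le30\cdot8a$ up to $t_*$.

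**Step 3: negative directions.** Let $J$ be the interval of length $\sqrt m/(480a)$ that ends at $t_*$. By Step 2, $|z-a/2|\le\sqrt m/2$ on $J$. By (7), for small $\varepsilon$,
$$V\le\frac m4+240\varepsilon m-2m(1-O(\varepsilon))\le-m\qquad\text{on }J.$$
So $Q$ is negative definite on the span of those Dirichlet sine modes of $J$, extended by zero, whose number $j$ satisfies $(j\pi/|J|)^2<m$. Therefore
$$\mathfrak m(u)\ge\frac{\sqrt m\,|J|}\pi-1=\frac1{480\pi\varepsilon}-1 .$$
This gives the lower bound. Finally, at $p=p_{JL}$,
$$\frac1\varepsilon=\frac{d-4-2\sqrt{d-1}}{4+4\sqrt{d-1}}\sim\frac{\sqrt d}4 .\qquad∎$$

## References

[BFPS] P. Bizoń, F. Ficek, D. E. Pelinovsky, S. Sobieszek, *Ground state in the energy super-critical Gross–Pitaevskii equation with a harmonic potential*, Nonlinear Anal. 210 (2021), 112358; arXiv:2009.04929.

[GW] Z. Guo, J. Wei, *Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent*, Trans. Amer. Math. Soc. 363 (2011), 4777–4799.

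[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[LN] Y. Li, W.-M. Ni, *Radial symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Comm. Partial Differential Equations 18 (1993), 1043–1054.

[M] K. McLeod, *Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\mathbb R^n$, II*, Trans. Amer. Math. Soc. 339 (1993), 495–505.

[MP] F. Merle, L. A. Peletier, *Positive solutions of elliptic equations involving supercritical growth*, Proc. Roy. Soc. Edinburgh Sect. A 118 (1991), 49–62.

[PS] D. E. Pelinovsky, S. Sobieszek, *Morse index for the ground state in the energy supercritical Gross–Pitaevskii equation*, J. Differential Equations 341 (2022), 380–401; arXiv:2112.08214.

[PWW] D. E. Pelinovsky, J. Wei, Y. Wu, *Positive solutions of the Gross–Pitaevskii equation for energy critical and supercritical nonlinearities*, Nonlinearity 36 (2023), 3684–3709; arXiv:2207.10145.

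[SKW] F. Hadj Selem, H. Kikuchi, J. Wei, *Existence and uniqueness of singular solution to stationary Schrödinger equation with supercritical nonlinearity*, Discrete Contin. Dyn. Syst. 33 (2013), 4613–4626.

[SW] N. Shioji, K. Watanabe, *A generalized Pohožaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$*, J. Differential Equations 255 (2013), 4448–4475.

Theorem and remark numbers refer to the arXiv versions.
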